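\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Hypergraph Hajnal--Szemer\'edi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem gives the minimum degree that forces a $K_q$-factor in a graph. Delcourt, Henderson, Lesgourgues, and Postle recently proved a version for $r$-graphs with $r\ge3$: if $n$ is a large multiple of $q$, then minimum codegree $(1-c\,q^{1-r}\log^{1-1/(r-1)}q)n$ forces a $K_q^r$-factor, where $c>0$ depends only on $r$. Lebedev then raised the exponent of the logarithm to $1$, which is best possible.

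We give a short, self-contained proof of the theorem with this optimal exponent. A single pass through a random sample of the vertices produces a fractional factor, and the fractional factor is rounded greedily. The only outside tools are the inequalities of Markov, Chernoff, and Azuma.
\end{abstract}

\section{Introduction}

How dense must a graph be before its vertices can be partitioned into cliques of order $q$? Such a partition is called a \emph{$K_q$-factor}. In terms of minimum degree, Corr\'adi and Hajnal~\cite{CH} settled the case of triangles in 1963, and the general answer followed in 1970.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
If $q\mid n$, then every $n$-vertex graph of minimum degree at least $(1-1/q)n$ has a $K_q$-factor.
\end{thm}

This paper gives an elementary proof of the corresponding theorem for hypergraphs.

\subsection{Main Results}

Write $K_q^r$ for the complete $r$-uniform hypergraph, or \emph{$r$-graph}, on $q$ vertices. The \emph{minimum codegree} $\delta_{r-1}(G)$ of an $r$-graph $G$ is the least number of edges through a set of $r-1$ vertices. Fix $r\ge3$, and let $n$ be a large multiple of $q$.

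In 2007, Lu and Sz\'ekely~\cite{LS} showed that codegree $(1-c/q^{r-1})n$ forces a $K_q^r$-factor. In the other direction, codegree $(1-C\log q/q^{r-1})n$ need not force even one copy of $K_q^r$; see Kostochka, Mubayi, and Verstra\"ete~\cite{KMV} and Lo and Zhao~\cite{LZ}. Lo and Markstr\"om~\cite{LM} asked whether the logarithm belongs in the threshold. In 2026, Delcourt, Henderson, Lesgourgues, and Postle~\cite[Theorem~1.7]{DHLP} proved that
\begin{equation}\label{eq:DHLP}
\delta_{r-1}(G)\ge\Big(1-c\cdot\frac{\log^{1-1/(r-1)}q}{q^{r-1}}\Big)n
\end{equation}
suffices. Shortly afterwards, Lebedev~\cite[Theorem~1.10 and Corollary~18.5]{Leb} obtained the full logarithm. We prove the theorem in that form.

\begin{thm}\label{thm:main}
For each integer $r\ge3$ there is $c>0$ with the following property. Let $q>r$, and let $n$ be a sufficiently large multiple of $q$. Then every $n$-vertex $r$-graph $G$ with
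\[\delta_{r-1}(G)\ge\Big(1-c\cdot\frac{\log q}{q^{r-1}}\Big)n\]
has a $K_q^r$-factor.
\end{thm}

Since $\log q>1$, every $r$-graph satisfying~\eqref{eq:DHLP} satisfies this hypothesis. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{DHLP}.

\subsection{Barriers to Clique Factors}

We work throughout in the complement $H$ of $G$. Let $\Delta_j(H)$ be the largest number of edges of $H$ through a set of $j$ vertices, so that $\Delta_{r-1}(H)\le n-\delta_{r-1}(G)$. A set of vertices is \emph{independent} if it contains no edge. We call an independent $q$-set of $H$ a \emph{tile}, and a disjoint union of tiles \emph{tileable}. The goal is to show that $V(H)$ is tileable.

Lang~\cite{Lang} sorts the obstructions to a factor into space, divisibility, and covering barriers. We borrow his terminology but do not need his theorem. The next result overcomes all three barriers.

\begin{thm}\label{thm:frac}
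For each integer $r\ge3$ there is $c_0>0$ with the following property. Let $q>r$, put $\gamma:=c_0\log q/q^{r-1}$, and let $n$ be sufficiently large. If $H$ is an $n$-vertex $r$-graph with $\Delta_{r-1}(H)\le\gamma n$, then
\begin{enumerate}
\item[(i)] there is a random tile that contains each vertex with probability exactly $q/n$;
\item[(ii)] each vertex lies in $\Omega(n^{q-1})$ tiles.
\end{enumerate}
\end{thm}

Part (i) says that $G$ has a fractional $K_q^r$-factor. It therefore also gives the fractional threshold of~\cite[Theorem~1.12]{DHLP} for $r\ge3$. (For $r=2$, apply Theorem~\ref{thm:HS} to the $q$-fold blow-up of $G$.)

\subsection{On the Novelty of the Proof}

The proof in~\cite{DHLP} applies discharging to a dual linear program and uses an independent set theorem for non-uniform hypergraphs. It relies on conflict-free matchings with test systems~\cite{GJKKL}, Kim--Vu concentration, and the theorems of Lang, of Lo and Zhao, and of Lu and Sz\'ekely. None of these is used here.

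Lebedev deduces the threshold from a much more general theorem. For large $q$, it counts the partitions, allows a different host for each part, and holds for all multiples $n$ of $q$ and all $\ell$-degrees with $2\le\ell<r$. His outline~\cite[Section~1.6]{Leb}, on which our comparison rests, passes through a selection argument under a pair-degree bound and through prescribed marginals. We do not need these steps, and we do not recover his additional conclusions.

Our simplification comes from the following observation. Suppose that a measure on independent sets of size at least $20q$ covers all vertices equally, up to a factor of $20$. Then it can be rescaled into an exact fractional factor. The difficulty is that a particular vertex might appear in a random independent set $I$ only when $I$ is small. To exclude this, we weight each outcome by its size and use
\begin{equation}\label{eq:bias}
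\E\big[|I|\,\one_{v\in I}\big]=\sum_u\P(u,v\in I).
\end{equation}
Thus it is enough to know the probabilities of most \emph{pairs}, and only up to a constant factor.

\subsection{Independent Sets in Sparse Hypergraphs}

Two vertices are \emph{adjacent} if some edge contains both, and distances refer to this adjacency. A \emph{short cycle} is either two distinct edges sharing at least two vertices, or three edges whose pairwise intersections are three distinct singletons. The pair estimate we need is the following.

\begin{thm}\label{thm:pairs}
Let $0<p<1/2$, and let $F$ be an $r$-graph with no short cycle and with $\Delta_1(F)\le\frac18\,p^{1-r}\log\frac1{2p}$. Then $F$ has a random independent set $I$ such that $\P(v\in I)\le p$ for every vertex $v$, and
\[p^2/2\le\P(u,v\in I)\le p^2\]
whenever $u$ and $v$ are at distance at least $4$.
\end{thm}

The logarithmic gain for hypergraphs of large girth goes back to Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{AKPSS}. The process that generates $I$ is also not new. It was introduced for graphs by Martinsson and Steiner~\cite{Mar,MS}, and it is related to Johansson's coloring method (see~\cite[Chapter~13]{MR}). Dhawan~\cite{Dha} extended it to hypergraphs. Up to the treatment of large weights, we use the version of Dhawan, Li, Methuku, Vo, and Yuan~\cite{DLMVY}. Tracking the product of the weights on an edge appears in the analysis of Basu et al.~\cite{Basu}; see also Yu and Zhang~\cite{YZ} for related bounds. These papers bound $\P(v\in I)$ from below. We adapt the analysis to pairs and prove everything we use.

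\subsection{Notation and Paper Organization}

Section~\ref{sec:overview} states three lemmas and deduces Theorem~\ref{thm:main}. Section~\ref{sec:div} builds an absorbing set. Section~\ref{sec:space} proves the other two lemmas and Theorem~\ref{thm:frac}. Section~\ref{sec:indep} proves Theorem~\ref{thm:pairs}.

Logarithms are natural. The constants in $O(\cdot)$ and $\Omega(\cdot)$, and the meaning of ``$n$ sufficiently large'', depend only on $r$ and $q$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. We use Chernoff's inequality in the form $\P(Z\le\E Z/2)\le e^{-\E Z/8}$ for binomial $Z$. Azuma's inequality states that a martingale with $|Z_{t+1}-Z_t|\le b_t$ satisfies $\P(Z_T-Z_0\ge s)\le\exp(-s^2/(2\sum_{t<T}b_t^2))$ for $s>0$.

\section{Proof Overview}\label{sec:overview}

Theorem~\ref{thm:pairs} concerns hypergraphs without short cycles, while $H$ may have many. We therefore pass to a random sample and delete its short cycles, a device of Duke, Lefmann, and R\"odl~\cite{DLR}. Every vertex must have a fair chance of surviving.

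\begin{lem}\label{lem:sample}
Let $r\ge3$ and $D\ge1$, and let $m$ be an integer with $4^rD^3\le m\le n$. Let $H$ be an $n$-vertex $r$-graph with $\Delta_{r-1}(H)\le Dn/(20m^{r-1})$, and let $X$ be a uniformly random $m$-subset of $V(H)$. Then one can choose $Y=Y(X)\subseteq X$ so that $H[Y]$ has no short cycle, $\Delta_1(H[Y])\le D$, and
\[\P\big(v\in Y\text{ and }|Y|\ge m/2\big)\ge\frac m{2n}\qquad\text{for every }v\in V(H).\]
\end{lem}

Theorem~\ref{thm:frac} follows by applying Theorem~\ref{thm:pairs} to $H[Y]$ and using~\eqref{eq:bias}. Its parts (ii) and (i) then give the next two lemmas, respectively. In both, $q>r\ge3$, the number $\gamma$ is as in Theorem~\ref{thm:frac}, and $H$ is an $r$-graph on a sufficiently large number $n$ of vertices.

\begin{lem}\label{lem:absorb}
If $\Delta_{r-1}(H)\le\gamma n/3$, then there is a set $A$ of $O(n^{1/3})$ vertices such that $A\cup U$ is tileable for every $U\subseteq V(H)\setminus A$ with $|U|\le n^{1/4}$ and $q\mid|U|$.
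\end{lem}

\begin{lem}\label{lem:almost}
If $\Delta_{r-1}(H)\le\gamma n/2$, then some tileable set contains all but at most $n^{1/4}$ vertices.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c:=c_0/3$, so that the complement $H$ of $G$ has $\Delta_{r-1}(H)\le\gamma n/3$. Let $A$ be given by Lemma~\ref{lem:absorb}. The case $U=\emptyset$ shows that $q$ divides $|A|$. As $n-|A|\ge2n/3$, Lemma~\ref{lem:almost} applies to $H-A$ and tiles all of it except a set $U$ of at most $n^{1/4}$ vertices. Then $q$ divides $|U|$, so $A\cup U$ is tileable too.
\end{proof}

\section{Divisibility Barrier}\label{sec:div}

We use the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, with the standard absorbers of~\cite{HPS,LM}. As in~\cite[Section~3]{DHLP}, we find common extensions of two vertices by combining their links.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Given distinct vertices $u$ and $v$, form $H'$ from $H-u$ by adding the edge $e-u+v$ for each edge $e$ of $H$ that contains $u$ but not $v$. Then $\Delta_{r-1}(H')\le2\Delta_{r-1}(H)\le\gamma(n-1)$. By Theorem~\ref{thm:frac}(ii), there are $\Omega(n^{q-1})$ sets $S$ of size $q-1$ for which $S+v$ is a tile of $H'$. For each of them, both $S+u$ and $S+v$ are tiles of $H$.

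An \emph{absorber} for a $q$-set $T=\{v_1,\dots,v_q\}$ is a $q^2$-set $B$, disjoint from $T$, such that $B$ and $B\cup T$ are both tileable. To build one, choose a tile $\{u_1,\dots,u_q\}$ disjoint from $T$. By Theorem~\ref{thm:frac}(ii), there are $\Omega(n^q)$ choices. Next, for each $i$ in turn, choose a $(q-1)$-set $S_i$ such that $S_i+u_i$ and $S_i+v_i$ are tiles, avoiding $T$ and all vertices chosen so far. Avoiding these vertices excludes only $O(n^{q-2})$ sets, so $\Omega(n^{q-1})$ choices remain. The set $B:=\bigcup_i(S_i+u_i)$ is an absorber, because $B\cup T$ splits into $\{u_1,\dots,u_q\}$ and the sets $S_i+v_i$. Each $B$ arises in $O(1)$ ways, so $T$ has $\Omega(n^{q^2})$ absorbers.

Now pick $\lceil n^{1/3}\rceil$ sets of $q^2$ vertices, uniformly and independently. They are pairwise disjoint with probability $1-O(n^{-1/3})$. By Chernoff's inequality, with probability at least $1-n^q\exp(-\Omega(n^{1/3}))$ they include at least $n^{1/4}$ absorbers for every $T$. Fix an outcome with both properties, and let $A$ be the union of those picked sets that are tileable. Given $U$, split it into $q$-sets and assign a different absorber to each. This tiles $A\cup U$.
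\end{proof}

\section{Space Barrier}\label{sec:space}

\subsection{Proof of Lemma~\ref{lem:sample}}

\begin{proof}
Call a vertex $v\in W$ \emph{bad in $W$} if it has degree more than $D$ in $H[W]$, or if it belongs to an edge of a short cycle of $H[W]$. Let $Y$ consist of the vertices of $X$ that are not bad in $X$. Only the probability bound needs proof.

Put $d:=D/20$ and condition on $v\in X$. Any $k$ further vertices lie in $X$ with probability at most $(m/n)^k$. We bound the expected number of configurations in $H[X]$ by starting from $v$ and adding one edge at a time. An edge that meets the earlier vertices in a prescribed $j$-set, where $1\le j<r$, contributes a factor of at most
\[\Delta_j(H)\,(m/n)^{r-j}\le n^{r-1-j}\,\Delta_{r-1}(H)\,(m/n)^{r-j}\le d\,m^{1-j}.\]
Hence the expected degree of $v$ is at most $d$, and the expected number of short cycles containing $v$ is at most
\[d\cdot\frac{2^rd}{m}+d\cdot rd\cdot\frac{r^2d}{m}\le\frac{4^rD^3}{400m}\le\frac1{400}.\]
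The two terms count cycles with two and with three edges. The second uses $j=2$, which is allowed as $r\ge3$. By Markov's inequality, $v$ is bad in $X$ with probability at most $\frac1{20}+\frac1{400}\le\frac1{16}$.

The same calculation shows that any other vertex, given that it also lies in $X$, is bad in $X-v$ with probability at most $\frac1{16}$. So with probability at least $1-\frac1{16}-\frac14>\frac12$, the vertex $v$ is not bad in $X$ and at most $m/4$ vertices are bad in $X-v$. In that case $v$ lies in no short cycle, so a vertex that is bad in $X$ is either bad in $X-v$ or adjacent to $v$. Therefore $|Y|\ge m-m/4-rD\ge m/2$. Since $\P(v\in X)=m/n$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:almost}}

\begin{proof}
We remove random tiles one at a time. Let $U_t$ be the set of $n-qt$ vertices left after $t$ steps. For each $(r-1)$-set $S\subseteq V(H)$, put
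\[N(S):=\{v:S+v\in E(H)\},\qquad Z_t(S):=\frac{|N(S)\cap U_t|}{|U_t|},\]
so that $Z_0(S)\le\gamma/2$. Stop if $|U_t|\le n^{1/4}$ or if $Z_t(S)>\gamma$ for some $S$. Otherwise Theorem~\ref{thm:frac}(i) applies to $H[U_t]$, and we remove the random tile $K$ that it provides. Then
\[Z_{t+1}(S)-Z_t(S)=\frac{qZ_t(S)-|K\cap N(S)|}{|U_t|-q}.\]
Each vertex of $U_t$ lies in $K$ with probability $q/|U_t|$, so this increment has conditional mean zero. Its absolute value is at most $q/(|U_t|-q)$, and the squares of these bounds sum to $O(n^{-1/4})$. By Azuma's inequality for the stopped martingales, the probability that some $Z_t(S)$ exceeds $\gamma$ when we stop is at most $n^{r-1}\exp(-\Omega(n^{1/4}))<1$. So some run ends with $|U_t|\le n^{1/4}$.
\end{proof}

\subsection{Proof of the Fractional Result}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $Q:=\max\{q,q_0\}$, where $q_0=q_0(r)$ is a large integer, and set
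\[p:=\frac1{\lceil Q^{1/(4r)}\rceil},\qquad m:=\frac{200Q}{p},\qquad D:=\frac18\,p^{1-r}\log\frac1{2p}.\]
As $q_0$ is large, we have $p<1/2$ and $1\le D\le Q^{1/4}$, and hence $(rD)^3\le4^rD^3\le Q\le m$. Moreover, if $c_0=c_0(r)$ is small enough, then for all $q>r$,
\[\frac{D}{20m^{r-1}}=\frac{\log(1/(2p))}{160\,(200Q)^{r-1}}\ge\gamma.\]
Take $Y\subseteq X$ from Lemma~\ref{lem:sample}. Given $Y$, take $I$ from Theorem~\ref{thm:pairs} applied to $H[Y]$. Call a set \emph{large} if it has at least $20Q$ vertices, and define
\[\lambda(v):=\E\big[|I|\,\one_{v\in I}\,\one_{I\text{ is large}}\big].\]

To estimate $\lambda(v)$, condition on an outcome of $Y$ that contains $v$. At most $(rD)^3\le Q$ vertices, including $v$ itself, are within distance $3$ of $v$ in $H[Y]$. So the sum in~\eqref{eq:bias} is at most $Qp+mp^2=201pQ$. If $|Y|\ge m/2$, it is at least $(m/2-Q)p^2/2\ge49pQ$. Outcomes in which $I$ is not large contribute at most $20pQ$ to the left side of~\eqref{eq:bias}, which leaves at least $29pQ$. We now average over $Y$, using Lemma~\ref{lem:sample} for the lower bound and $\P(v\in Y)\le m/n$ for the upper bound. This gives
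\begin{equation}\label{eq:lambda}
14\,pQ\cdot\frac mn\le\lambda(v)\le201\,pQ\cdot\frac mn\qquad\text{for every }v\in V(H).
\end{equation}

For a large independent set $J$, let $y_J$ be the vector with entries $1/\lambda(v)$ for $v\in J$ and $0$ elsewhere. By the definition of $\lambda$,
\[\sum_{J}|J|\,\P(I=J)\,y_J=(1,\dots,1).\]
By~\eqref{eq:lambda}, the nonzero entries of $y_J$ are within a factor $20$ of one another. Each is therefore at most a fraction $20/|J|\le1/q$ of their sum. So a positive multiple of $y_J$ lies in the polytope $\{y\in[0,1]^J:\sum_vy_v=q\}$. The extreme points of this polytope are the indicator vectors of the $q$-subsets of $J$, since a point with one non-integral coordinate has a second and can be perturbed in both directions. These subsets are tiles. Thus $(1,\dots,1)$ is a nonnegative combination of indicator vectors of tiles. The coefficients sum to $n/q$, and normalizing them proves (i).

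For (ii), suppose that $v$ lies in $k$ tiles. If $I$ is large and contains $v$, then one of these tiles lies in $X$. Hence $\lambda(v)\le m\cdot k\,(m/n)^q$, and~\eqref{eq:lambda} gives $k=\Omega(n^{q-1})$.
\end{proof}

\section{Independent Sets in Hypergraphs without Short Cycles}\label{sec:indep}

\subsection{The Weight Process}

Let $F$ and $p$ be as in Theorem~\ref{thm:pairs}, with $V(F)=\{1,\dots,N\}$. Start with $I=\emptyset$ and give every vertex weight $p$. For $t=1,\dots,N$, let $x_t$ be the current weight of vertex $t$, and proceed as follows.
\begin{itemize}
\item If $x_t>1/2$, call $t$ \emph{heavy}, put $R_t:=\emptyset$, and change nothing.
\item Otherwise, let $R_t$ be the set of vertices $v>t$ that form an edge with $t$ and $r-2$ vertices already in $I$. Let $\xi_t=1$ with probability $x_t$, and $\xi_t=0$ otherwise. Add $t$ to $I$ if $\xi_t=1$. Replace the weight of $t$ by $\xi_t$, and multiply the weight of each vertex of $R_t$ by $(1-\xi_t)/(1-x_t)$.
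\end{itemize}
If the first $r-1$ vertices of an edge enter $I$, then the weight of its last vertex becomes zero and stays zero. So $I$ is independent.

For a set $A$ of vertices, let $w_t(A)$ be the product of their weights after step $t$.

\begin{claim}\label{clm:product}
Suppose that no vertex outside $A$ is adjacent to two vertices of $A$. Then $w_t(A)$ is a supermartingale. If also no two vertices of $A$ are adjacent, then it is a martingale.
\end{claim}

\begin{proof}
Condition on the first $t-1$ steps. We may assume that $t$ is not heavy. If $t\notin A$, then at most one factor of the product changes, and it is multiplied by a variable of mean one. If $t\in A$, then $w_t(A)\le\xi_t\,w_{t-1}(A-t)$, with equality when $R_t\cap A=\emptyset$. The right side has mean $w_{t-1}(A)$.
\end{proof}

\subsection{Proof of the Pair Estimate}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Every vertex of $I$ has final weight $1$. So Claim~\ref{clm:product} gives $\P(v\in I)\le\E w_N(\{v\})=p$.

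Now let $u$ and $v$ be at distance at least $4$. Then $M_t:=w_t(\{u,v\})$ is a martingale, and $\P(u,v\in I)\le\E M_N=p^2$. If neither vertex is heavy, then $M_N$ is the indicator of the event $u,v\in I$. Hence
\begin{equation}\label{eq:loss}
\P(u,v\in I)\ge p^2-\E[M_N\one_{u\text{ heavy}}]-\E[M_N\one_{v\text{ heavy}}].
\end{equation}

Put $h:=\sum_{t:\,v\in R_t}x_t$. Since $(1-x)^{-1}\le\exp(2x)$ for $0\le x\le1/2$, we have $x_v\le p\exp(2h)$. So if $v$ is heavy, then $h>\frac12\log\frac1{2p}$.

Let $e$ range over the edges whose last vertex is $v$, and let $t(e)$ be the second-to-last vertex of $e$. If $v\in R_t$, then some such edge $e$ has $t(e)=t$ and has its first $r-2$ vertices in $I$. For that edge, $x_t=w_{t-1}(e-v)$. Therefore $h\le\sum_ew_{t(e)-1}(e-v)$. As $M_t$ is a martingale,
\[\E[M_Nh]\le\sum_e\E\big[M_{t(e)-1}\,w_{t(e)-1}(e-v)\big]=\sum_e\E\big[w_{t(e)-1}(e+u)\big].\]

No vertex outside $e$ is adjacent to two vertices of $e$, as that would create a short cycle. No vertex is adjacent to both $u$ and a vertex of $e$, as that would put $u$ within distance $3$ of $v$. So Claim~\ref{clm:product} applies to $e+u$, and each term of the last sum is at most $p^{r+1}$. Consequently,
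\[\E[M_N\one_{v\text{ heavy}}]\le\frac{2\,\E[M_Nh]}{\log(1/(2p))}\le\frac{2\,\Delta_1(F)\,p^{r+1}}{\log(1/(2p))}\le\frac{p^2}4.\]
The same bound holds for $u$, so~\eqref{eq:loss} gives $\P(u,v\in I)\ge p^2/2$.
\end{proof}

\end{document}
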